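# True and Spurious Reciprocity in Dyadic Network Formation Models with Degree Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two agents may link to each other because each values being linked back, or because they share something that the researcher does not observe. We add latent meetings and pair effects with an unknown joint distribution to the reciprocal directed logit model with fixed effects. One network separates the two explanations, without external instruments or large support. If the network has $L$ links and $M$ mutual pairs, true reciprocity can be estimated consistently if and only if $M/\sqrt L\to\infty$. This criterion holds at every density, from bounded degrees to dense networks. No estimator converges faster than $\sqrt L/M$. We attain this rate with an asymptotically normal estimator when pairs that meet link with polynomially small probability. When degrees grow polynomially, we attain it up to logarithms for testing, and for estimation with a common match effect. In the standard model, the threshold is an average degree of $n^{1/3}$. Below it, mutual utility of any fixed positive size cannot be told apart from none.

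*Keywords:* Dyadic network formation, reciprocity, unobserved heterogeneity, sparse networks, identification, minimax rates.

## 1. Introduction

Directed links are returned much more often than independent linking would predict. Empirical work commonly reads the excess as a taste for mutual relationships. Yan, Li and Zhang (2026), for example, estimate a logit model with sender effects, receiver effects and mutual utility, and they interpret the last term as a mechanism of trade formation.

The same excess arises when nobody cares about being linked back. It is enough that some pairs never meet, or that pairs differ in unobserved match quality. The distinction matters for policy. Under true reciprocity, subsidizing the link from $j$ to $i$ also creates links from $i$ to $j$. Under spurious reciprocity it does not. This is a network version of the problem of state dependence and heterogeneity (Heckman, 1981), except that each pair is observed only once.

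We study a model that contains both explanations. A pair meets with unknown probability $q$. If it meets, agent $i$ receives

$$
\mathcal U_{ij}=\underbrace{g_{ij}(\ln\pi+X_{ij}^\top\beta)}_{\text{directed utility}}+\underbrace{g_{ij}g_{ji}\,\rho}_{\text{mutual utility}}+\underbrace{g_{ij}(\alpha_i+\gamma_j)}_{\text{degree heterogeneity}}+\underbrace{g_{ij}u_{ij}}_{\text{pair effect}} .
$$

The joint distribution of $(u_{ij},u_{ji})$ is unknown. Our target is $\omega=e^{-\rho}$. In a sparse network with $\rho\ge0$, it is approximately the share of mutual pairs that would remain if mutual utility were removed.

The paper makes three contributions.

First, we determine when $\omega$ can be learned. Degree heterogeneity supplies the identifying variation. The gregariousness of $j$ and the popularity of $i$ move the link from $j$ to $i$, but they do not enter the payoff of $i$ from linking to $j$. A single estimator exploits this exclusion and is consistent whenever $M/\sqrt L\to\infty$, even if degrees are too small for any fixed effect to be estimated. If this condition fails, no estimator is consistent.

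Second, we obtain optimal-rate inference in sparse networks. A moment estimator of $(\beta,\omega)$ is asymptotically normal and correctly centered, with standard errors of orders $L^{-1/2}$ and $\sqrt L/M$. It allows bounded expected degrees and drops no isolated agents.

Third, we treat networks with growing degrees, including dense ones. A regression on expected degrees gives a nearly optimal test of $\rho=0$. When the two directions share one match effect, it also gives an explicit and nearly optimal estimator.

**Related literature.** The reciprocal logit model goes back to Holland and Leinhardt (1981). Feng and Leng (2025) and Feng, Jin, Tian and Yan (2026) estimate its reciprocity parameter at optimal rates, and Yan, Li and Zhang (2026) give a penalized likelihood theory. These papers have no pair-level heterogeneity. Dzemski (2019) takes the opposite position and attributes all reciprocity to correlated normal shocks. Hoshino (2022) estimates a pairwise game with parametric errors and grouped effects. See de Paula (2020) for a survey. We know of no earlier result that separates the two sources under an unknown distribution of pair effects and unobserved node effects.

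The exclusion argument is the one used to separate complementarity from correlated tastes in bundle choice (Gentzkow, 2007). Identification results for such models and for games use observed payoff shifters, together with large support (Fox and Lazzati, 2017) or shape restrictions (Kline, 2016). Here the shifters are latent and bounded. Our use of analyticity is in the spirit of Fox, Kim, Ryan and Bajari (2012). The subgraph moments build on Bickel, Chen and Levina (2011), and the removal of multiplicative effects builds on Jochmans (2017).

**Outline of the paper.** Section 2 presents the model and Section 3 the estimators. Section 4 states the results, and Section 5 concludes. All proofs are in the Appendix.

## 2. Dyadic Network Formation with Pair Heterogeneity

### 2.1 Payoff Specification and Nested Models

There are $n$ agents with types $v_i=(W_i,\alpha_i,\gamma_i)$. The attribute $W_i$ is observed, and $X_{ij}=X(W_i,W_j)$. Given the types, unordered pairs are independent.

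A pair that does not meet has $g_{ij}=g_{ji}=0$. A pair that meets draws $(u_{ij},u_{ji})$ from an exchangeable distribution $F$. Neither $q$ nor $F$ depends on the types. The links then follow the stationary law of logit best responses (Mele, 2017; Yan, Li and Zhang, 2026, Proposition 2.1):

$$
\Pr(g_{ij},g_{ji})\propto\exp(g_{ij}B_{ij}+g_{ji}B_{ji}+g_{ij}g_{ji}\rho),\qquad B_{ij}=\ln\pi+X_{ij}^\top\beta+\alpha_i+\gamma_j+u_{ij}.
$$

Meetings and pair effects are unobserved. Setting $q=1$ and $u_{ij}=0$ gives the standard reciprocal model with constant mutual utility. Setting $\rho=0$ gives purely spurious reciprocity. The case $u_{ij}=u_{ji}$ is a *common match effect*.

### 2.2 Dyad Probabilities and the Source of Identification

For types $v=(W,\alpha,\gamma)$ and $v'=(W',\alpha',\gamma')$, put

$$
a=e^{X(W,W')^\top\beta+\alpha+\gamma'},\quad b=e^{X(W',W)^\top\beta+\alpha'+\gamma},\quad s=e^{u_{ij}},\quad t=e^{u_{ji}}.
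$$

Let $\kappa=\pi e^\rho$, so that $\pi=\kappa\omega$, and let $V=as+bt+\kappa abst$. The indicators $A_{ij}=g_{ij}(1-g_{ji})$ and $M_{ij}=g_{ij}g_{ji}$ satisfy

$$
\Pr(A_{ij}=1)=q\pi\,a\,\mathbb E\frac{s}{1+\pi V},\qquad \Pr(M_{ij}=1)=q\pi\kappa\,ab\,\mathbb E\frac{st}{1+\pi V}. \tag{1}
$$

The standard model equates $e^\rho$ with the odds ratio of the dyad's $2\times2$ table. By (1), that odds ratio is

$$
e^\rho\,\frac{\mathbb E[st]}{q(\mathbb Es)^2}\,\{1+O(\pi)\},
$$

which confounds the two sources of reciprocity. They are separated by the identity

$$
\mathbb E[A_{ij}+\omega M_{ij}]=q\pi\,a\left\{\mathbb Es-\pi a\,\mathbb E\frac{s^2(1+\kappa bt)}{1+\pi V}\right\}. \tag{2}
$$

Expanded in powers of $a$ and $b$, the right side has no term proportional to $ab$. Any other weight on $M_{ij}$ would produce such a term. Summed over pairs, it is of order $M$, while the noise in link counts is of order $\sqrt L$.

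Fix a known constant $C_0\ge2$ and a compact Euclidean set $\mathcal W$. A *structure* is $S=(\nu,\beta,F,\kappa,\omega)$, where

- $\nu$ is a distribution on $\mathcal W\times[-C_0,C_0]^2$ and $|\beta|\le C_0$;
- $F$ is exchangeable on $[-C_0,C_0]^2$;
- $\kappa,\omega\in[0,C_0]$.

The set $\mathcal S$ of structures is compact under weak convergence. Each structure has kernels

$$
k_A(v,v')=\lambda a\,\mathbb E\frac{s}{1+\pi V},\qquad k_M(v,v')=\lambda\kappa ab\,\mathbb E\frac{st}{1+\pi V},
$$

where $\pi=\kappa\omega$ and $\lambda$ is chosen so that $\iint k_A\,d\nu\,d\nu=1$. Its normalized expected out-degree and in-degree are

$$
d(v)=\int\big(k_A(v,v')+k_M(v,v'),\ k_A(v',v)+k_M(v,v')\big)\,d\nu(v').
$$

The true structure $S_n$ uses the empirical distribution $\nu_n$ of the types. Put

$$
p=q\pi/\lambda,\qquad L=n^2p,\qquad M=\kappa L .
$$

The probabilities in (1) are $pk_A$ and $pk_M$. Up to bounded factors, $L$ and $M$ are the expected numbers of links and of mutual pairs.

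## 3. Estimators

### 3.1 Forest Statistics

A *forest functional* is an integral

$$
\Phi(S)=\int f\prod_{(e,e')}k_{ee'}(v_e,v_{e'})\,d\nu(v_1)\cdots d\nu(v_h).
$$

The product runs over the oriented edges of a forest on $\{1,\dots,h\}$. Each $k_{ee'}$ is $k_A$ or $k_M$, and $f$ is a bounded function of $W_1,\dots,W_h$.

The corresponding *forest statistic* $\widehat\Phi$ replaces the integral by $n^{-h}$ times the sum over distinct agents. It replaces $k_A$ and $k_M$ by $A_{ij}/\widehat p$ and $M_{ij}/\widehat p$, where $\widehat p=n^{-2}\sum_{i\ne j}A_{ij}$. We extend this definition linearly to finite sums.

Write $\widehat L=n^2\widehat p$ and $\widehat\kappa=\sum_{i\neq j}M_{ij}/\widehat L$. Estimators may take any value on samples where their definitions fail.

### 3.2 A Moment Estimator for Sparse Networks

Fix an integer $K\ge1$. Let $\vartheta=(\beta,c,\omega)$ be a trial value, where $c=(c_{kl})$ has indices $1\le k\le K$ and $0\le l\le K$. The coefficients $c$ absorb the correction terms in (2).

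Start from $R_0=Q=e^{-X^\top\beta}(k_A+\omega k_M)$ and define recursively

$$
x_\ell(v)=\int R_\ell(v,v')\,d\nu(v'),\qquad y_\ell(v')=\int R_\ell(v,v')\,d\nu(v),
$$

$$
a_\ell(v,v')=e^{X(W,W')^\top\beta}x_\ell(v)y_\ell(v'),\qquad b_\ell(v,v')=a_\ell(v',v),
$$

$$
R_{\ell+1}(v,v')=Q(v,v')-x_\ell(v)y_\ell(v')\sum_{k,l}c_{kl}\,a_\ell^kb_\ell^l .
$$

At the true value, $R_K$ is nearly a product of a sender term and a receiver term. With $\bar R_K=\iint R_K\,d\nu\,d\nu$, the moment function is

$$
m(\vartheta;S)=\iint \mathbf h\,\big\{\bar R_KR_K(v,v')-x_K(v)y_K(v')\big\}\,d\nu\,d\nu,\qquad \mathbf h=\big(X,\ (a_0^kb_0^l)_{k,l},\ b_0\big).
$$

This is a finite sum of forest functionals. By induction, each term of $x_\ell$ or $y_\ell$ is a rooted forest. Each term of $R_\ell$ is either the single edge $vv'$ or a product of two disjoint rooted forests. So at most one edge joins the two roots in $m$. Let $\widehat m(\vartheta)$ be the corresponding statistic.

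Let $\widetilde\beta$ minimize the convex function

$$
\beta\mapsto\sum_{i,j,k,l\text{ distinct}}A_{ij}A_{kl}\exp\big\{-\tfrac12\beta^\top(X_{ij}+X_{kl}-X_{il}-X_{kj})\big\}.
$$

The *moment estimator* $\widehat\vartheta$ is the root of $\widehat m$ closest to $(\widetilde\beta,0,0)$ in the norm $|\beta|+|c|+\widehat\kappa|\omega|$.

For standard errors, write $\widehat m=\sum_\tau\zeta_\tau$, with one summand for each forest and each choice of agents. Let $\widehat V=\sum\zeta_\tau\zeta_{\tau'}^\top$, summed over ordered pairs of summands whose forests share a dyad. We use the sandwich $\widehat J^{-1}\widehat V\widehat J^{-\top}$, where $\widehat J=\partial_\vartheta\widehat m$ and all terms are evaluated at $\widehat\vartheta$.

### 3.3 A Minimum Distance Estimator for All Densities

Enumerate as $T_1,T_2,\dots$ the functionals

$$
\iint f\big(W,d(v),W',d(v')\big)\,k(v,v')\,d\nu\,d\nu,
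$$

where $f$ is a monomial and $k\in\{1,k_A,k_M\}$. Each is a finite sum of forest functionals.

Take $K=1$, and let $\vartheta(S)$ be the value of $\vartheta$ implied by $S$, as constructed in Lemma A.2. Let $\widehat S$ minimize

$$
\sum_j2^{-j}\min\{1,|\widehat T_j-T_j(S)|\}\quad\text{over }S\in\mathcal S,\quad\text{subject to}\quad|\widehat m(\vartheta(S))-m(\vartheta(S);S)|\le(\widehat\kappa^2/\widehat L)^{1/4}.
$$

Its last component is $\widehat\omega_{\rm MD}$. The criterion delivers consistency when mutual pairs are a nonvanishing share of links. The constraint delivers it when that share vanishes.

### 3.4 Regression on Expected Degrees

Suppose there are no covariates. With a discrete attribute, one can use the agents who share one of its values.

The map $(\alpha,\gamma)\mapsto d$ is invertible, as the Appendix shows. We may therefore write $k_A(v,v')$, $k_A(v',v)$ and $k_M(v,v')$ as functions $r_1,r_2,r_M$ of the two agents' expected degrees $(d,d')$. Put $P_1=r_1+r_M$ and $P_2=r_2+r_M$.

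Lemma A.4 estimates these functions on a chosen square $\mathcal Q$ by polynomial regression, corrected for noise in the degrees. Below, derivatives are taken in the first argument at the center $d_0$ of $\mathcal Q$, and integrals are over $d'\in\mathcal Q$.

Without mutual utility, a sender's in-degree $d_2$ does not predict its outgoing links once its out-degree is held fixed. Our test of $\rho=0$ uses the plug-in version $\widehat{\mathcal T}$ of

$$
\mathcal T=\int|\partial P_1/\partial d_2| .
$$

For estimation, suppose that the match effect is common. In degree coordinates, $\partial_\alpha$ and $\partial_\gamma$ are directional derivatives along two unknown vectors. For every $d'$, these vectors solve the linear equations

$$
\partial_\alpha\ln(r_1/r_2)=1,\qquad\partial_\gamma\ln(r_1/r_2)=-1,\qquad\partial_\gamma P_1=\partial_\alpha P_2. \tag{3}
$$

We show that, with $Z=r_1\partial_\alpha r_2-r_2\partial_\gamma r_1$,

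$$
\omega=\frac{\int(r_2-r_1)Z}{\int(r_2-r_1)\{Z+(r_2-r_1)\partial_\gamma P_1\}}. \tag{4}
$$

The estimator $\widehat\omega_{\rm DR}$ solves the estimated equations (3) by least squares over $d'$. It then evaluates (4) and truncates the result to $[0,C_0]$.

## 4. Asymptotic Theory

### 4.1 Notation and Assumptions

The parameters $(q,\pi,\rho)$ may vary with $n$, while $(\nu,\beta,F)$ are fixed. Constants $C$ may change from line to line.

**Assumption 1 (Sampling and bounds).** The types are i.i.d. from $\nu$, the function $X$ is continuous, and $(\nu,\beta,F,\kappa,\omega)\in\mathcal S$. Moreover, $nq\pi\ge1/C_0$.

This allows bounded expected degrees and dense networks. Mutual pairs may be a vanishing or a constant share of links. The fixed effects may depend on $W_i$ in any way.

**Assumption 2 (Variation).**

(i) The support of $\nu$ contains $\{w\}\times U$ for some $w$ and some open disc $U$.

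(ii) There is no $\delta\ne0$ for which $X(W,W')^\top\delta$ is a sum of a function of $W$ and a function of $W'$ on the support.

Part (i) requires sender and receiver effects to vary separately, but the disc can be arbitrarily small. Part (ii) is the usual rank condition under two-way effects.

### 4.2 Identification and the Sharp Threshold

**Proposition 1.** *Let $S,\widetilde S\in\mathcal S$, and let $S$ satisfy Assumption 2. Suppose $T_j(S)=T_j(\widetilde S)$ for all $j$. Then $\widetilde\beta=\beta$, and $\widetilde\kappa=0$ if and only if $\kappa=0$. If $\kappa>0$, then $\widetilde\omega=\omega$.*

The moments $T_j$ can be estimated even when degrees are bounded. This leads to the main result.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold.*

*(i) If $M/\sqrt L\to\infty$, then $\widehat\omega_{\rm MD}-\omega\to0$ in probability.*

*(ii) Let $\omega<\omega'\le C_0$. There is a model satisfying both assumptions with parameter $\omega'$, the same $(\nu,\beta,F)$, and the same orders of $L$ and $M$, such that*

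$$
\chi^2(\mathbb P',\mathbb P)\le\exp\{C(\omega'-\omega)^2M^2/L\}-1 .
$$

*Here $\mathbb P$ and $\mathbb P'$ are the two laws of the network given the types. Consequently, suppose $\omega\le C_0-1$ and put $\epsilon_n=\min\{1,\sqrt L/M\}$. Every estimator errs by at least $\epsilon_n/2$, with probability bounded away from zero, under one of the two models with $\omega'=\omega+\epsilon_n$. This holds even if the types are observed.*

Consider the standard model with fixed $\rho>0$ and average degree $\bar d$. Then $L\asymp n\bar d$ and $M\asymp\bar d^{\,2}$, so the threshold is $\bar d\asymp n^{1/3}$.

If $\bar d=o(n^{1/3})$, part (ii) with $\omega'=1$ gives a model without mutual utility whose total variation distance from the truth vanishes. Any test that detects reciprocity in this range therefore also rejects when reciprocity is entirely spurious. Above the threshold, the source of reciprocity can be recovered without knowing $q$ or $F$.

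### 4.3 Large-Sample Properties in Sparse Networks

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, $M/\sqrt L\to\infty$, and $\pi^{K+1}\sqrt L\to0$. Then the moment estimator exists with probability approaching one. The $t$-ratios of $\widehat\omega-\omega$ and of each component of $\widehat\beta-\beta$ converge in distribution to $\mathcal N(0,1)$. The standard errors have exact orders $\sqrt L/M$ for $\widehat\omega$ and $L^{-1/2}$ for $\widehat\beta$.*

A suitable $K$ exists whenever $\pi\le n^{-\varepsilon}$ for some $\varepsilon>0$. The alternative in Theorem 1(ii) satisfies the same condition on $\pi$, so the rate for $\omega$ is optimal within this class.

For example, take $q=1$, fixed $\rho$, and $\pi=n^{-\tau}$ with $0<\tau<2/3$. Any $K\ge1/\tau$ gives normal inference on $\rho$ at the rate $n^{-1+3\tau/2}$. With bounded degrees and $M\asymp n$, the rate for $\omega$ is $n^{-1/2}$.

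### 4.4 Networks with Growing Degrees

The last result does not require $\pi\to0$.

**Assumption 3 (Degree regression).** There are no covariates, and $\nu$ dominates a positive multiple of Lebesgue measure on $U$. The pair $(\kappa,\omega)$ converges, and $np\ge n^\varepsilon$ for a known $\varepsilon>0$. The closed square $\mathcal Q$ lies in the image of $U$ under the limiting degree map.

**Theorem 3.** *Suppose Assumptions 1–3 hold. There is a constant $C_1$, depending only on $\varepsilon$, with the following properties.*

*(i) For every $F$, the test that rejects when $\widehat{\mathcal T}>(\ln n)^{C_1+1}\widehat L^{-1/2}$ has size tending to zero under $\rho=0$. Its power tends to one if $|\omega-1|\ge(\ln n)^{C_1+2}\sqrt L/M$.*

*(ii) If the match effect is common, then $\widehat\omega_{\rm DR}-\omega=O_P\big((\ln n)^{C_1}\sqrt L/M\big)$.*

Both rates match Theorem 1(ii) up to logarithms. In a dense network they equal $1/n$ up to logarithms, the rate available when pair heterogeneity is assumed away.

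## 5. Concluding Remarks

A single directed network reveals whether its reciprocity is behavioral exactly when its mutual pairs outnumber the square root of its links. Degree heterogeneity, usually treated as a nuisance, provides the variation that makes this possible.

The results rely on meetings and pair effects being independent of agent types. We have also taken mutual utility to be constant and the effects to be bounded around a common drift.

Two questions remain open. When $\pi$ does not vanish polynomially, we prove consistency of estimation in general, but a rate only under Assumption 3 with a common match effect. Also, the analysis is theoretical: the forest sums have high order, and we have not studied their finite-sample behavior.

## Appendix: Proofs of Main Results

Except in Lemma A.4 and Theorem 3, we condition on a sequence of types for which $\nu_n\to\nu$ weakly. Almost every sequence has this property. Note that $p\le C$, $np\ge1/C$ and $1/n\le CL^{-1/2}$.

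### A.1 Forest Statistics and the Moment Function

Call a tuple of summands *connected* if the graph that joins summands sharing a dyad is connected.

**Lemma A.1.** *Consider fixed forests, with weights $|f|\le1$ that may be arbitrary functions of the agent indices. Normalize their statistics by $p$ instead of $\widehat p$.*

*(i) $|\mathbb E\widehat\Phi-\Phi(S_n)|\le C/n$.*

*(ii) The sum of $\mathbb E|\zeta_{\tau_1}\cdots\zeta_{\tau_r}|$ over connected $r$-tuples is at most $CL^{1-r}$. Every joint cumulant of order $r\ge2$ obeys the same bound.*

*Proof.* Distinct agents give distinct, independent dyads. Tuples with a repeated agent form a fraction $O(1/n)$ of all tuples. This proves (i).

For (ii), fix the pattern of coincidences among the indices. Order the summands so that each shares a dyad with an earlier one. The expected product of the indicators is at most $Cp^{e}$, where $e$ is the number of distinct dyads involved.

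After summing over agents and normalizing, the first summand contributes a factor $O(1)$. A later summand that shares $j\ge1$ dyads and $j'$ agents with the earlier ones contributes $O(n^{-j'}p^{-j})$. The shared dyads form a forest, so $j'\ge j+1$. This factor is therefore at most $Cn^{-1}(np)^{-j}\le C/L$.

Cumulants of disconnected tuples vanish. For connected tuples, each product of moments in the cumulant formula obeys the same bound $Cp^e$. ∎

In particular, $\widehat p/p=1+O_P(L^{-1/2})$. Apply the lemma to derivatives in $\vartheta$ and use Sobolev's inequality. Under either normalization, and uniformly on bounded sets of $\vartheta$,

$$
|\widehat m-m(\cdot;S_n)|+|\partial_\vartheta\widehat m-\partial_\vartheta m(\cdot;S_n)|=O_P(L^{-1/2}). \tag{5}
$$

If $M\to\infty$, Chebyshev's inequality also gives $\widehat\kappa\asymp\kappa$ with probability approaching one.

**Lemma A.2.** *There is a continuous function $c(S)$ on $\mathcal S$ such that $\vartheta(S)=(\beta,c(S),\omega)$ satisfies*

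$$
\pi/C\le|c(S)|\le C\pi,\qquad|m(\vartheta(S);S)|\le C\pi^{K+1}.
$$

*Proof.* Let $R_*=\lambda(\mathbb Es)e^{\alpha+\gamma'}$, and define $x_*,y_*,a_*,b_*,\bar R_*$ from it as in Section 3.2. Then $x_*y_*=\bar R_*R_*$. Also, $(a_*,b_*)$ is a constant multiple of $(a,b)$, and this constant is bounded above and below.

Expand $(1+\pi V)^{-1}$ in (2) through order $\pi^{K-1}$. At the structure's own $(\beta,\omega)$, this gives

$$
Q=R_*+x_*y_*\sum_{k,l}c_{kl}(S)\,a_*^kb_*^l+O(\pi^{K+1}),
$$

which defines $c(S)$. Every coefficient is $O(\pi)$. The coefficient $c_{10}$ is $-\pi\mathbb E[s^2]/\mathbb Es$ times a factor bounded above and below.

Subtracting this expansion from the recursion yields

$$
\|R_{\ell+1}-R_*\|_\infty\le C\pi\|R_\ell-R_*\|_\infty+C\pi^{K+1}.
$$

Since $\|R_0-R_*\|_\infty\le C\pi$, we obtain $\|R_K-R_*\|_\infty\le C\pi^{K+1}$. The integrand of $m$ vanishes at $R_*$. ∎

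We call $(\beta,c,\kappa\omega)$, with the true $\kappa=\kappa_n$, the *scaled coordinates* of $\vartheta$.

**Lemma A.3.** *If $\pi\to0$, the Jacobian of $m(\cdot;S_n)$ in scaled coordinates converges to a nonsingular matrix $J$. The convergence is uniform on shrinking neighborhoods of $(\beta,0,0)$.*

*Proof.* The trial value $\omega$ enters only through $(\kappa\omega)(k_M/\kappa)$, and $k_M/\kappa$ is bounded. Second derivatives are therefore locally bounded. It suffices to compute the limit, where $k_A=\lambda a\mathbb Es$, $k_M/\kappa=\lambda ab\mathbb E[st]$ and $R_K=R_*$.

Let $\mathbb E_*$ denote expectation under the product probability measure proportional to $R_*\,d\nu\,d\nu$. For a function $e(v,v')$, put

$$
e^\circ=e-\mathbb E_*[e\mid v]-\mathbb E_*[e\mid v']+\mathbb E_*e .
$$

Perturbing $R_K$ by $R_*e$ changes $\bar R_KR_K-x_Ky_K$ by $\bar R_*R_*e^\circ$, to first order. The three groups of scaled coordinates give

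$$
e=-X,\qquad e=-\bar R_*a_*^kb_*^l,\qquad e=b\,\mathbb E[st]/\mathbb Es .
$$

These are nonzero multiples of the components of $\mathbf h$. Hence $J$ equals $\Gamma=\mathbb E_*[\mathbf h^\circ\mathbf h^{\circ\top}]$ times a nonsingular diagonal matrix.

Suppose a linear combination of the components of $\mathbf h^\circ$ vanishes. Then some $X^\top\delta+\sum\delta_{kl}a^kb^l$, with no $(0,0)$ term, is additive in $(v,v')$ on the support. Apply $(\partial_\alpha+\partial_\gamma)(\partial_{\alpha'}+\partial_{\gamma'})$ on $(\{w\}\times U)^2$. This gives $\sum(k+l)^2\delta_{kl}a^kb^l=0$ on an open set, so every $\delta_{kl}=0$. Assumption 2(ii) then gives $\delta=0$. Thus $\Gamma$ is positive definite. ∎

### A.2 Identification

Write $k_A=G_A(z)$ and $k_M=G_M(z)$ with $z=(\ln a,\ln b)$. Both functions are real analytic on $\mathbb R^2$. Let a superscript $\sigma$ swap the two coordinates. Define

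$$
\Psi(z)=\lambda\pi^{-1}\mathbb E\ln(1+\pi V),
$$

with $\Psi=\lambda\mathbb EV$ if $\pi=0$. By exchangeability,

$$
\nabla\Psi(z)=\big(G_A(z)+G_M(z),\ G_A(z^\sigma)+G_M(z)\big).
$$

The Hessian of $\Psi$ is positive definite. For $\pi>0$, it is a positive multiple of the average conditional covariance matrix of the two links. For $\pi=0$, this is immediate from the form of $V$.

Put $\varphi=(\alpha,\gamma)$. Then $z$ equals $\varphi+\varphi'^\sigma$ plus a function of $(W,W')$, and $d(v)=\int\nabla\Psi(z)\,d\nu(v')$. For fixed $W$, the map $\varphi\mapsto d$ is thus the gradient of a function with positive definite Hessian. It is an analytic diffeomorphism onto its image.

Direct differentiation gives

$$
\partial_2G_A=-\lambda\pi ab\,\mathbb E\frac{st(1+\kappa as)}{(1+\pi V)^2},\qquad\partial_1\partial_2\Psi=(\kappa-\pi)N,\quad N=\lambda ab\,\mathbb E\frac{st}{(1+\pi V)^2}. \tag{6}
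$$

**Proof of Proposition 1.**

*Step 1. Matching types.* The moments $T_j$ determine the compactly supported law of $(W,d(v))$. They also determine the kernels, as continuous functions of these coordinates on its support. The map $v\mapsto(W,d(v))$ is continuous and injective. Hence there is a bijection $\chi:\operatorname{supp}\nu\to\operatorname{supp}\widetilde\nu$ that preserves $W$ and both kernels.

In particular, $k_M$ vanishes in one structure exactly when it vanishes in the other. If it does, then $\pi=\widetilde\pi=0$, and $\ln k_A$ is $X^\top\beta$ plus additive terms. Assumption 2(ii) gives $\widetilde\beta=\beta$. From now on let $\kappa,\widetilde\kappa>0$.

*Step 2. The matching is affine.* On $\{w\}\times U$, regard $\chi$ as a function of $\varphi$. For constants $z_0,\widetilde z_0$,

$$
\nabla\Psi(z_0+\varphi+\varphi'^\sigma)=\nabla\widetilde\Psi\big(\widetilde z_0+\chi(\varphi)+\chi(\varphi')^\sigma\big).
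$$

Inverting $\nabla\widetilde\Psi$ shows that $\chi(\varphi)+\chi(\varphi')^\sigma$ is a smooth function of $\varphi+\varphi'^\sigma$. Differentiate once in $\varphi$ and once in $\varphi'$. All second derivatives of that function vanish, so it is affine.

Let $G(z)=(G_A(z),G_A(z^\sigma),G_M(z))$. We have shown that $G(z)=\widetilde G(\Lambda z+z_*)$ on an open set, for some matrix $\Lambda$ and vector $z_*$. By analyticity, this holds on all of $\mathbb R^2$.

*Step 3. The matching is a translation.* Pair effects are bounded. So, in both structures and uniformly on $\mathbb R^2$,

$$
G_M(z)/G_A(z)\asymp e^{z_2},\qquad G_M(z)/G_A(z^\sigma)\asymp e^{z_1}.
$$

It follows that $\Lambda z-z$ is bounded, so $\Lambda=I$. By (6),

$$
\omega=-\lim_{z\to(-\infty,-\infty)}\partial_2G_A(z)/G_M(z).
$$

This limit is invariant under translation, so $\widetilde\omega=\omega$.

Finally, injectivity of $\nabla\widetilde\Psi$ gives $\widetilde z(\chi v,\chi v')=z(v,v')+z_*$ for all pairs in the support. Thus $X^\top(\widetilde\beta-\beta)$ is additive, and $\widetilde\beta=\beta$. ∎

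### A.3 Proof of Theorem 1

*Part (i).* Put $\eta_n=(\kappa^2/L)^{1/4}$. Since $\kappa\sqrt L=M/\sqrt L\to\infty$, we have $L^{-1/2}=o(\eta_n)$ and $\eta_n=o(\kappa)$.

By (5), $S_n$ satisfies the constraint with probability approaching one. The constraint set is compact and the criterion is continuous, so a minimizer then exists. By Lemma A.1, the criterion at $S_n$ tends to zero in probability. Therefore $T_j(\widehat S)-T_j(S_n)\to0$ in probability for every $j$.

It suffices to show that every subsequence has a further subsequence along which $\widehat\omega_{\rm MD}-\omega\to0$ almost surely. Choose one along which $S_n\to S$ and the following hold almost surely:

- the above convergences;
- the left side of (5) is $o(\eta_n)$;
- eventually $\widehat L\asymp L$, $\widehat\kappa\asymp\kappa$, and the constraint holds.

Fix a sample path and a further subsequence on which $\widehat S\to\widetilde S$. Then $T_j(\widetilde S)=T_j(S)$ for all $j$. If $S$ has $\kappa>0$, Proposition 1 finishes the argument.

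Otherwise, Proposition 1 gives $\beta(\widehat S)\to\beta$ and $\kappa(\widehat S)\to0$. Hence $\widehat\pi:=\pi(\widehat S)\to0$ and $\pi\to0$. In scaled coordinates, both $\vartheta(\widehat S)$ and $\vartheta(S_n)$ tend to $(\beta,0,0)$.

The constraint, (5) and Lemma A.2 give

$$
|m(\vartheta(\widehat S);S_n)|\le C(\eta_n+\widehat\pi^2),\qquad|m(\vartheta(S_n);S_n)|\le C\pi^2.
$$

By Lemma A.3,

$$
|c(\widehat S)-c(S_n)|+\kappa|\widehat\omega_{\rm MD}-\omega|\le C(\eta_n+\widehat\pi^2+\pi^2).
$$

Since $|c(\widehat S)|\ge\widehat\pi/C$ and $\widehat\pi\to0$, this implies $\widehat\pi\le C(\pi+\eta_n)$. Substituting back,

$$
|\widehat\omega_{\rm MD}-\omega|\le C(\eta_n+\pi^2)/\kappa\to0 ,
$$

because $\pi^2/\kappa\le C_0\pi$.

*Part (ii).* Keep $\kappa$ and $q\pi$ fixed by setting $\pi'=\kappa\omega'$ and $q'=q\omega/\omega'\le1$. In (1), only the denominators $1+\pi V$ change.

Each nonempty state has probability $O(p)$ and changes by a relative amount $O(\pi'-\pi)$. The empty state has probability bounded below and changes by $O(p(\pi'-\pi))$. The $\chi^2$ divergence for one dyad is thus at most $Cp\kappa^2(\omega'-\omega)^2$.

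Multiplying $1+\chi^2$ over dyads proves the bound, since $n^2p\kappa^2=M^2/L$. For $\omega'=\omega+\epsilon_n$ the divergence is bounded, so $\mathbb P'(E)\le C\,\mathbb P(E)^{1/2}$ for every event $E$. Take $E=\{|\widehat\omega-\omega|\ge\epsilon_n/2\}$. Outside $E$, the estimator is more than $\epsilon_n/2$ away from $\omega'$. The two error probabilities therefore cannot both be small. ∎

### A.4 Proof of Theorem 2

The conditions imply $\pi\to0$ and $p\to0$. Write $\vartheta_n=\vartheta(S_n)$.

*Step 1. Normalization.* Multiplying $Q$ by a constant $\mu$ and dividing $c_{kl}$ by $\mu^{1+2k+2l}$ multiplies every $R_\ell$ by $\mu$. It therefore multiplies $\widehat m$, summand by summand, by a nonsingular diagonal matrix.

Replacing $\widehat p$ by $p$ thus rescales the $c$-coordinates of roots by factors tending to one. It leaves their $(\beta,\omega)$-coordinates and the associated standard errors unchanged. We normalize by $p$ from now on.

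*Step 2. The preliminary estimator.* Let $\Delta=X_{ij}+X_{kl}-X_{il}-X_{kj}$. The normalized criterion for $\widetilde\beta$ is a forest statistic. Uniformly on bounded sets, it and its first two derivatives are within $O_P(\pi+L^{-1/2})$ of those of

$$
\beta'\mapsto\int\varpi\,\exp\{\tfrac12(\beta-\beta')^\top\Delta\}\,d\nu_n^4 .
$$

Here $\varpi$ is bounded above and below, and it is symmetric under $j\leftrightarrow l$. That swap changes the sign of $\Delta$, so the gradient vanishes at $\beta$. By Assumption 2(ii), the limiting Hessian is positive definite. Convexity gives $\widetilde\beta-\beta=O_P(\pi+L^{-1/2})$.

*Step 3. Existence and linearization.* For any fixed $C'$, consider the ball of radius $C'(\pi+L^{-1/2})$ around $\vartheta_n$ in scaled coordinates. The coordinate $\omega$ is bounded on this ball, because $\pi+L^{-1/2}\le C\kappa$.

By (5) and Lemma A.3, the scaled Jacobian of $\widehat m$ on the ball is

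$$
J+o(1)+O_P(L^{-1/2}/\kappa)=J+o_P(1).
$$

Also $\widehat m(\vartheta_n)=O_P(L^{-1/2})$, by (5) and Lemma A.2. The contraction mapping theorem gives a unique root in the ball, with probability arbitrarily close to one for large $C'$ and $n$.

The point $(\widetilde\beta,0,0)$ is within $O_P(\pi+L^{-1/2})$ of $\vartheta_n$. Hence the closest root is this one. In scaled coordinates,

$$
\widehat\vartheta-\vartheta_n=-\{J+o_P(1)\}^{-1}\widehat m(\vartheta_n). \tag{7}
$$

*Step 4. The limit law.* Lemmas A.1 and A.2 give

$$
\sqrt L\,\mathbb E\widehat m(\vartheta_n)=O(\pi^{K+1}\sqrt L+\sqrt p)\to0.
$$

The matrix $\Sigma_n=L\operatorname{Var}\widehat m(\vartheta_n)$ is bounded. The cumulants of $\sqrt L\,\widehat m(\vartheta_n)$ of order $r\ge3$ are $O(L^{1-r/2})$.

It remains to bound $\Sigma_n$ from below. Put $Y_{ij}=e^{-X_{ij}^\top\beta}(A_{ij}+\omega M_{ij})/p$. Every summand is a product over distinct dyads. The first-order Hoeffding projection of $\widehat m(\vartheta_n)$ is therefore

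$$
n^{-2}\sum_{i\ne j}\phi_{ij}(Y_{ij}-\mathbb EY_{ij}).
$$

Up to $O(1/n)$, the coefficient $\phi_{ij}$ is the functional derivative of $m$ with respect to $Q(v_i,v_j)$. Since $c(S_n)\to0$, the calculation in Lemma A.3 gives $\phi_{ij}=\bar R_*\mathbf h^\circ(v_i,v_j)+o(1)$ uniformly.

The two one-way states have probability at least $p/C$, and the empty state has probability at least $1/C$. So, for any scalars $e,e'$,

$$
\operatorname{Var}(eY_{ij}+e'Y_{ji})\ge(e^2+e'^2)/(Cp).
$$

Positive definiteness of $\Gamma$ now bounds the eigenvalues of $\Sigma_n$ away from zero. By the method of cumulants,

$$
\Sigma_n^{-1/2}\sqrt L\,\widehat m(\vartheta_n)\Rightarrow\mathcal N(0,I).
$$

*Step 5. Standard errors.* At $\vartheta_n$, the bias of $\widehat V$ is the sum of $\mathbb E\zeta_\tau\mathbb E\zeta_{\tau'}^\top$ over pairs that share a dyad. This is $O(n^{-2})=o(1/L)$.

Only connected quadruples contribute to the variance of $\widehat V$, which is therefore $O(L^{-3})$. Lemma A.1(ii) also shows that the supremum of $|\partial_\vartheta\widehat V|$ over bounded sets has mean $O(1/L)$.

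By (7), $\widehat\vartheta-\vartheta_n\to0$ in the original coordinates as well. Thus $L\widehat V(\widehat\vartheta)-\Sigma_n\to0$ in probability. Combining this with (7) and Step 4 proves the theorem. Undoing the scaling of $\omega$ gives the order $L^{-1/2}/\kappa=\sqrt L/M$. ∎

### A.5 Proof of Theorem 3

Split the agents into three groups $I,I_1,I_2$ of nearly equal size. In this subsection, estimate $p$ from the dyads within $I_2$, so that $\widehat p/p\to1$ in probability. Absorb the factor $p/\widehat p$ into $\lambda$. Define $d(v)$ by averaging over partners in $I_1$. The identities of Section A.2 hold for every $\lambda$ and every distribution of partners.

**Lemma A.4.** *There are estimators of $r_1,r_2,r_M$ whose values and first derivatives have uniform error $O_P((\ln n)^{C_1}L^{-1/2})$ on $\mathcal Q^2$.*

*Proof.* Put $D=\lceil\ln^2n\rceil$ and $r=\lceil3/\varepsilon\rceil$. Exponents of $D$ below depend only on $\varepsilon$.

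*Step 1. An infeasible regression.* Let $\mathbf P$ list the orthonormal Legendre polynomials of degree at most $D$ on $\mathcal Q^2$. Inside $\mathcal Q^2$, let $\psi$ be the product of the $(r+1)$th powers of the distances to its faces. Outside, let $\psi=0$.

Markov's inequality for polynomials bounds the $C^r$ norms of $\psi\mathbf P$ and $\psi\mathbf P\mathbf P^\top$ by $D^C$. A polynomial of degree $D$ and unit $L^2$ norm has supremum at most $D^C$. It therefore has at least half its squared norm at distance $D^{-C}$ or more from the boundary. Thus

$$
\int\psi\mathbf P\mathbf P^\top\succeq D^{-C}I .
$$

The degree map converges in probability to its limit, locally uniformly on a complex neighborhood of $\mathbb R^2$. The limit is an analytic diffeomorphism onto its image. With probability approaching one, this has two consequences:

- The functions $r_1,r_2,r_M$ extend boundedly and holomorphically to a fixed neighborhood of $\mathcal Q^2$. Polynomials of degree $D$ then approximate them in $C^1$ with error $O(e^{-D/C})$.
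- Given $I_1$ and $I_2$, the degrees $d_i=d(v_i)$, $i\in I$, are i.i.d. Their law dominates a fixed positive multiple of Lebesgue measure on $\mathcal Q$.

Regress each kernel on $\mathbf P(d_i,d_j)$ over $i,j\in I$, with weights $\psi$. The Gram matrix is within $O_P(D^Cn^{-1/2})$ of its population version. Its inverse therefore has norm $O_P(D^C)$. This regression recovers the three functions in $C^1$ with error $O_P(D^Ce^{-D/C})$.

*Step 2. Estimating the normal equations.* Each entry has the form

$$
|I|^{-2}\sum_{i,j\in I}f(d_i,d_j)\,k(v_i,v_j),\qquad k\in\{1,k_A,k_M\},\qquad\|f\|_{C^r}\le D^C.
$$

Let $\check d_i$ be the observed out-degree and in-degree of $i$ toward $I_2$, divided by $|I_2|\widehat p$. Bernstein's inequality for the links and Hoeffding's inequality for the partner types give

$$
\max_{i\in I}|\check d_i-d_i|=O_P\big(\sqrt{\ln n/(np)}\big)=O_P(n^{-\varepsilon/3}).
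$$

We use the standard device of expanding around a pilot estimate. Replace $f$ by its Taylor polynomial of order $r-1$ at $(\check d_i,\check d_j)$. The error is $O_P(D^C/n)$.

The result is a polynomial in $(d_i,d_j)$ of fixed degree. Its coefficients are $O_P(D^C)$ and depend only on dyads that involve $I_2$. The entry thus becomes a fixed number of forest functionals in dyads within $I$ and between $I$ and $I_1$.

Estimate these by their forest statistics. Lemma A.1, applied conditionally on the types and on the dyads involving $I_2$, gives error $O_P(D^CL^{-1/2})$. The same bound holds jointly for the $D^C$ entries, after increasing $C$.

Solving the estimated normal equations, and applying Markov's inequality once more, proves the lemma. ∎

*Part (i).* Let $\Omega=\partial d/\partial\varphi$ at $d_0$. It is an average of Hessians of $\Psi$. By (6), $\Omega_{12}=(\kappa-\pi)\bar N$, where $\bar N$ is the corresponding average of $N$ and is bounded below. Inverting $\Omega$ gives

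$$
\frac{\partial P_1}{\partial d_2}=\frac{\Omega_{11}\partial_\gamma P_1-\Omega_{12}\partial_\alpha P_1}{\det\Omega}=\kappa(1-\omega)\,\frac{\Omega_{11}N-\bar N\,\partial_1^2\Psi}{\det\Omega}.
$$

In the limiting structure, the last numerator is analytic in $z$. It is not identically zero: as $z_2\to-\infty$, $N\to0$ while $\partial_1^2\Psi$ has a positive limit. So it does not vanish on any open set.

It follows that $\mathcal T\asymp\kappa|1-\omega|$ with probability approaching one. Lemma A.4 gives $\widehat{\mathcal T}-\mathcal T=O_P((\ln n)^{C_1}L^{-1/2})$. Both claims follow, since $\kappa=M/L$.

*Part (ii).* With $s=t$, we have $r_1/r_2=a/b$. This gives the first two equations in (3). The third is the symmetry of the Hessian of $\Psi$.

We next show that (3) has a unique solution in the limiting structure. Put $\partial_+=\partial_\alpha+\partial_\gamma$. By the first two equations, any other solution differs from the true vectors by $\mu_1\partial_+$ and $\mu_2\partial_+$. The third then requires

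$$
\mu_2\,\partial_+P_1=\mu_1\,\partial_+P_2\quad\text{for all }d'\in\mathcal Q .
$$

At $d'=d_0$, symmetry and strict convexity give $\partial_+P_1=\partial_+P_2>0$. Hence $\mu_1=\mu_2$.

If this common value were nonzero, analyticity would make $G_A(z)-G_A(z^\sigma)$ constant along every line with direction $(1,1)$. But this difference tends to zero at the negative end of each such line, and it is nonzero when $z_1\ne z_2$. Therefore $\mu_1=\mu_2=0$.

The $4\times4$ least squares matrix of (3) thus has a nonsingular limit. The two vectors are estimated at the rate in Lemma A.4.

Finally, let $N'=\lambda ab\,\mathbb E[s^3/(1+\pi V)^2]$. By (6) and symmetry,

$$
\partial_\gamma r_1=-\pi N-\pi\kappa aN',\qquad\partial_\alpha r_2=-\pi N-\pi\kappa bN',\qquad\partial_\gamma P_1=(\kappa-\pi)N .
$$

Since $br_1=ar_2$, the terms in $N'$ cancel in $Z$, leaving $Z=\pi N(r_2-r_1)$. The numerator and denominator of (4) are therefore

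$$
\pi\int(r_2-r_1)^2N\qquad\text{and}\qquad\kappa\int(r_2-r_1)^2N .
$$

This proves (4) and shows that its denominator is of order $\kappa$.

The numerator and denominator are each estimated with error $O_P((\ln n)^{C_1}L^{-1/2})$. Division by $\kappa$ gives the stated rate. If the estimation error exceeds a fixed fraction of $\kappa$, truncation to $[0,C_0]$ gives the same bound. ∎
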